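\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{hyp}{Assumption}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}

\begin{document}

\title[Long-time behavior with congestion]{On the long-time behavior of mean-field games with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In mean-field games (MFGs) with congestion, motion is expensive in a crowd and free in empty regions, so the Hamiltonian $H(x,Du)/m^\alpha$ is singular at zero density. Smooth stationary solutions are known for models with a discount and an inflow of agents, which keeps the density positive. We remove both and show that the resulting ergodic problem governs the game on long horizons. Let $H$ be homogeneous of degree $\gamma\in(1,2]$ and let $0<\alpha<4(\gamma-1)/\gamma$. In every dimension, the ergodic problem has a unique weak solution and the turnpike property holds. For strongly monotone couplings, under a Sobolev condition that always holds in dimensions one and two, we determine the rate. It is exponential if $\alpha\geq\gamma/2$. If $\alpha<\gamma/2$, the integrated square error decays like $t^{-(\gamma+2\alpha)/(\gamma-2\alpha)}$, and this rate is attained by smooth data.
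\end{abstract}

\maketitle

\section{Introduction}

A mean-field game (MFG) describes the Nash equilibria of a game with a continuum of small, identical players. An equilibrium is encoded by a Hamilton--Jacobi equation for the value function of one player and a Fokker--Planck equation for the density of the population. The theory originates in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}. In the congestion models of Lions \cite{Lions}, which are designed for crowds, the price of motion grows with the local density.

This paper concerns the relation between the following two problems on the torus $\Tt^d=\Rr^d/\mathbb Z^d$. In both, we are given a Hamiltonian $H(x,p)$, homogeneous of degree $\gamma$ in $p$, a coupling $F(x,m)$, and a congestion exponent $\alpha>0$.

\begin{problem}\label{P1}
Given a horizon $T$, a probability density $m_0$, and a terminal cost $g$, find $u$ and $m\geq0$ on $\Tt^d\times(0,T)$ such that
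\[
\begin{cases}
-u_t-\Delta u+m^{-\alpha}H(x,Du)=F(x,m),\\
m_t-\Delta m-\div\big(m^{1-\alpha}D_pH(x,Du)\big)=0,\\
m(\cdot,0)=m_0,\qquad u(\cdot,T)=g.
\end{cases}
\]
\end{problem}

\begin{problem}\label{P2}
Find $\lambda\in\Rr$, a function $\bar u$ with zero mean, and a probability density $\bar m$ on $\Tt^d$ such that
\[
\begin{cases}
\lambda-\Delta\bar u+\bar m^{-\alpha}H(x,D\bar u)=F(x,\bar m),\\
-\Delta\bar m-\div\big(\bar m^{1-\alpha}D_pH(x,D\bar u)\big)=0.
\end{cases}
\]
\end{problem}

The density may vanish, so both problems are understood in the weak sense of Section \ref{assp}.

Problem \ref{P1} comes from the following game. A player chooses the drift in $dX_t=v_t\,dt+\sqrt2\,dW_t$ in order to minimize
\[
\mathbb E\left[\int_0^T\Big(m(X_t,t)^{a}L(X_t,v_t)+F(X_t,m(X_t,t))\Big)dt+g(X_T)\right].
\]
Here, $a=\alpha/(\gamma-1)$ and $L(x,v)=\sup_p(-v\cdot p-H(x,p))$. The Hamiltonian of this control problem is $m^aH(x,p/m^a)=m^{-\alpha}H(x,p)$, and in equilibrium $m(\cdot,t)$ is the law of $X_t$. Problem \ref{P2} corresponds to the long-run average cost. One expects that, in a long game, the population stays close to $\bar m$ except near the initial and terminal times. This is the \emph{turnpike property}, and it is the main reason for studying stationary MFGs.

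Lions \cite{Lions} showed that smooth solutions are unique when $\alpha\leq4(\gamma-1)/\gamma$. Short-time existence was proved in \cite{GV,Graber}, and Achdou and Porretta \cite{AP} constructed weak solutions for all $T$. Smooth stationary solutions were obtained by Gomes and Mitake \cite{GM} for the quadratic Hamiltonian and by Evangelista and Gomes \cite{EG} for general subquadratic Hamiltonians, under restrictions on $\alpha$, $\gamma$, and $d$. These two papers add a discount to the first equation and a constant inflow of agents to the second. The inflow is the source of their estimate for $1/m$. Other stationary results concern weak solutions in the sense of variational inequalities \cite{FG} and first-order models \cite{EFGNV}. Problem \ref{P2} has no inflow, and in Section \ref{sharp} we meet a smooth coupling for which $\bar m$ vanishes on an open set.

Without congestion, long-time behavior is well understood. The turnpike property goes back to \cite{CLLP1,CLLP2}, and the exponential rate was extended in \cite{Por2,CaP,CiP}. The last two papers also prove that $u-\lambda T$ converges. For recent developments, see \cite{CCDE,CM,CDB,GKM}. For non-separable Hamiltonians, there is an exponential turnpike for one-dimensional first-order games \cite{MM}, and there are stability results near constant states \cite{GhM}. Congestion models are named in \cite{CiP} as a direction for further work. However, the method there needs uniform bounds for $m$ and $Du$ and a positive stationary density, and these are unavailable here. We know of no earlier result on the long-time behavior of Problem \ref{P1}, and of no general existence theorem for Problem \ref{P2}.

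We write $(u^T,m^T)$ for the weak solution of Problem \ref{P1}. Our first theorem holds in every dimension and for all $\alpha$ below Lions' threshold. The coupling only needs to be non-decreasing with power growth; it may be bounded, or independent of $m$.

\begin{teo}\label{T1}
Under Assumptions \ref{A1}--\ref{A4} (see Section \ref{assp}), Problem \ref{P2} has a unique weak solution $(\lambda,\bar u,\bar m)$. There are $C,\nu>0$ such that, for all $T\geq4$ and $0\leq t\leq T-1$,
\[
\int_t^{t+1}\big(\|m^T-\bar m\|_{L^1}+\|Du^T-D\bar u\|_{L^1}\big)\,ds\leq\frac{C}{(1+t)^{\nu}}+\frac{C}{(T-t)^{\nu}}.
\]
Furthermore, $T^{-1}u^T(x,sT)\to\lambda(1-s)$ in $L^1(\Tt^d\times(0,1))$ as $T\to\infty$.
\end{teo}

For strongly monotone couplings, the rate changes its nature at $\alpha=\gamma/2$. When $\alpha<\gamma/2$, we set
\[
\kappa=\frac{\gamma+2\alpha}{\gamma-2\alpha}.
\]

\begin{teo}\label{T2}
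Under Assumptions \ref{A1}--\ref{A6}, there are $C,c>0$ such that the following holds for all $T\geq4$ and $1\leq t\leq T/2$.
\begin{enumerate}
\item[(a)] If $\alpha\geq\gamma/2$, or if $\inf\bar m>0$, then
\[
\int_t^{T-t}\big(\|m^T-\bar m\|_{L^2}^2+\|Du^T-D\bar u\|_{L^1}\big)\,ds\leq Ce^{-ct}.
\]
\item[(b)] If $\alpha<\gamma/2$, then
\[
\int_t^{T-t}\|m^T-\bar m\|_{L^2}^2\,ds\leq Ct^{-\kappa}.
\]
\end{enumerate}
In both cases, $u^T-\lambda T$ and $m^T$ converge in $L^1(\Tt^d\times(0,S))$ as $T\to\infty$, for every $S>0$.
\end{teo}

\begin{teo}\label{T3}
Let $1<\gamma\leq2$ and $0<\alpha<\min\{\gamma/2,\,4(\gamma-1)/\gamma\}$. Let $H=|p|^\gamma/\gamma$ and $m_0=1$. In every dimension, there are $V,g\in C^\infty(\Tt^d)$ and $c,T_0>0$ such that, for $F(x,m)=m+V(x)$,
\[
\int_t^{T-t}\|m^T-\bar m\|_{L^1}^2\,ds\geq ct^{-\kappa}\qquad\text{whenever } T\geq T_0\text{ and } 1\leq t\leq cT.
\]
\end{teo}

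Thus, both the threshold $\gamma/2$ and the exponent $\kappa$ are optimal. For the quadratic Hamiltonian and $F=m+V(x)$, the turnpike is exponential when $\alpha=0$ \cite{CLLP1}. Arbitrarily weak congestion can destroy this rate, despite uniform diffusion and strong monotonicity, and the rate returns at $\alpha=1$.

Here is a heuristic explanation of $\kappa$. Suppose that $\bar m$ consists of two groups separated by an empty region. Let $Q$ be the excess mass in one group and $W$ the gap between the values of the two groups. In the empty region, $|Du|^\gamma/m^\alpha$ has order one, so the density has order $|W|^{\gamma/\alpha}$ and the flux has order $|W|^{\gamma/\alpha-1}$. This leads to $\dot Q\simeq-|W|^{\gamma/\alpha-2}W$ and $\dot W\simeq-Q$. If $\gamma/\alpha>2$, the decaying solutions satisfy $Q^2\simeq t^{-\kappa-1}$.

As in \cite{CLLP1}, our proofs use the Lasry--Lions identity to obtain a differential inequality for $\int(u-\bar u)(m-\bar m)$. The main new estimate, Proposition \ref{cross}, bounds the Hamiltonian of one solution against every translate of the density of another. It replaces all pointwise bounds. To prove it, we double the variables in the manner of Kruzhkov \cite{Kru} and let the translation move in time. A moving translation was used in \cite{CiP} to estimate oscillations, and crossed energy inequalities for weak solutions were developed in \cite{Por1,AP}. We do not treat $\gamma>2$, the endpoint $\alpha=4(\gamma-1)/\gamma$, or the non-homogeneous Hamiltonians of \cite{EG}, and we do not claim that the exponent $\nu$ in Theorem \ref{T1} is optimal.

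Section \ref{assp} contains the assumptions and the notion of solution. In Section \ref{prel}, we compare two solutions at two different points. Section \ref{unif} gives bounds that do not depend on $T$, and Section \ref{decay} turns them into decay estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{proofs}, and Theorem \ref{T3} in Section \ref{sharp}.

\section{Main assumptions}\label{assp}

The first four assumptions are in force throughout the paper.

\begin{hyp}\label{A1}
There is $\gamma\in(1,2]$ such that $H(x,sp)=s^\gamma H(x,p)$ for all $s\geq0$. On $\Tt^d\times(\Rr^d\setminus\{0\})$, the function $H$ is $C^2$ and $D^2_{pp}H>0$.
\end{hyp}

By homogeneity, $H$, $|D_pH|$, and the eigenvalues of $D^2_{pp}H$ are comparable to $|p|^\gamma$, $|p|^{\gamma-1}$, and $|p|^{\gamma-2}$, respectively. We write $\gamma'=\gamma/(\gamma-1)$.

\begin{hyp}\label{A2}
The congestion exponent satisfies $0<\alpha<4/\gamma'$.
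\end{hyp}

This is the strict form of Lions' uniqueness condition. We set
\[
a=\frac{\alpha}{\gamma-1},\qquad b=\frac\alpha\gamma .
\]
Then $a=b\gamma'$. Also, $0<b<1$, because $4/\gamma'\leq\gamma$.

\begin{hyp}\label{A3}
The coupling $F:\Tt^d\times[0,\infty)\to\Rr$ is continuous and non-decreasing in $m$. There are $q\geq1$ and $c,C>0$ such that $cm^{q-1}-C\leq F(x,m)\leq Cm^{q-1}+C$.
\end{hyp}

Bounded couplings, as in \cite{GM,EG}, correspond to $q=1$. We set $k=\max\{q,1+a\}$.

\begin{hyp}\label{A4}
The probability density $m_0$ is continuous and positive, and $g\in C^2(\Tt^d)$.
\end{hyp}

The remaining two assumptions are needed only for the optimal rates.

\begin{hyp}\label{A5}
We have $q\geq2$, and there are $c,C>0$ such that, for $m\neq\tilde m$,
\[
c(1+m+\tilde m)^{q-2}\leq\frac{F(x,m)-F(x,\tilde m)}{m-\tilde m}\leq C(1+m+\tilde m)^{q-2}.
\]
\end{hyp}

The natural integrability exponent of $Du$ is the number $r$ given by
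\[
\frac1r=\frac1\gamma\left(1+\frac{(\alpha-1)_+}{k}\right).
\]
Since $(\gamma-1)k>\alpha$, we have $r>1$.

\begin{hyp}\label{A6}
We have $\frac1r\leq\frac12+\frac1d$, so that $W^{1,r}(\Tt^d)\subset L^2(\Tt^d)$.
\end{hyp}

This always holds for $d\leq2$. For $\gamma=2$, it holds if $\alpha\leq1$, or if $d\leq6$, or if $q\geq d/2$.

For example, $H=(A(x)p\cdot p)^{\gamma/2}$ satisfies Assumption \ref{A1} when $A$ is smooth and positive definite. For continuous $V$, the couplings $V(x)$ and $V(x)+\arctan m$ satisfy Assumption \ref{A3}. The coupling $V(x)+m+m^{q-1}$ with $q\geq2$ also satisfies Assumption \ref{A5}.

We now define weak solutions. To a pair $(u,m)$, we associate
\[
p=Du,\qquad h=\frac{H(x,Du)}{m^\alpha},\qquad j=m^{1-\alpha}D_pH(x,Du),\qquad f=F(x,m),
\]
with $h=0$ and $j=0$ where $m=0$. We also set
\[
\ell=(\gamma-1)h+f,\qquad w=1+mh+m^k,\qquad U(t)=\int u\,dx.
\]
Thus, $\ell$ is the running cost of a player. Tildes and bars mark the same quantities for other pairs. Integrals with no indicated domain are over $\Tt^d$.

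\begin{df}
A pair $(u,m)$ is \emph{admissible} on a bounded open interval $J$ if:
\begin{enumerate}
\item[(i)] $u\in L^\infty(J;L^1)\cap L^1(J;W^{1,1})$, $m\in C(\bar J;L^1)\cap L^k(\Tt^d\times J)$, and each $m(\cdot,t)$ is a probability density;
\item[(ii)] $Du=0$ a.e.\ in $\{m=0\}$, and $(1+m)h\in L^1(\Tt^d\times J)$;
\item[(iii)] $-u_t-\Delta u+h\leq f$ and $m_t-\Delta m-\div j=0$ in the sense of distributions.
\end{enumerate}
\end{df}

For such a pair, $\sigma:=u_t+\Delta u+f$ is a measure with $\sigma\geq h\geq 0$. It is finite because $U$ is bounded. Hence, $t\mapsto\int u\phi\,dx$ has bounded variation for smooth $\phi$, and the one-sided limits $u(t^\pm)$ exist as finite measures. For $J'\subset J$, we define the energy
\[
\Ee(J')=\sigma(\Tt^d\times J')+\int_{J'}\int w\,dx\,dt.
\]
The variation of $U$ on $J'$ is at most $C\Ee(J')$.

\begin{df}
A \emph{weak solution of Problem \ref{P1}} is an admissible pair on $(0,T)$ such that $m(0)=m_0$, $u(T^-)\leq g$, and $\int m_0\,du(0^+)=I(0)$, where
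\begin{equation}\label{defI}
I(t)=\int g\,m(T)\,dx+\int_t^T\int m\ell\,dx\,ds.
\end{equation}
A \emph{weak solution of Problem \ref{P2}} is a triple $(\lambda,\bar u,\bar m)$ such that $\int\bar u=0$, the pair $(\bar u-\lambda t,\bar m)$ is admissible on bounded intervals, and $\lambda=\int\bar m\bar\ell\,dx$.
\end{df}

The first of these notions is that of Achdou and Porretta, without two requirements on $u$ that we do not use. Apart from classical tools, the only result we import is the following special case of their theorem.

\begin{teo}[{\cite[Section 3.2]{AP}}]\label{APthm}
Under Assumptions \ref{A1}--\ref{A4}, Problem \ref{P1} has a weak solution for every $T>0$.
\end{teo}

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $T$.

\section{Preliminary estimates}\label{prel}

We begin with algebraic inequalities for two states. We then use them to compare two admissible pairs, and we close the section with an integrability estimate for $m$.

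\subsection{Pointwise inequalities}

A \emph{state} at $x\in\Tt^d$ is a pair $(m,\xi)\in[0,\infty)\times\Rr^d$. It determines
\[
p=m^b\xi,\qquad h=H(x,\xi),\qquad j=m^{1-b}D_pH(x,\xi),
\]
as well as $f$, $\ell$, and $w$. For an admissible pair, this agrees with our notation if $\xi=Du/m^b$ where $m>0$ and $\xi=0$ elsewhere. We have
\begin{equation}\label{basic}
j\cdot p=\gamma mh,\qquad |p|\leq Cm^bh^{1/\gamma},\qquad |j|\leq Cm^{1-b}h^{1/\gamma'}.
\end{equation}
For a state at $x$ and a state at $y$, the second marked by tildes, we define
\[
B=\tilde m(h-f)+m(\tilde h-\tilde f)-\tilde j\cdot p-j\cdot\tilde p.
\]

\begin{lem}\label{LB}
For any two states and any $\ep>0$,
\begin{align}
B&\geq\tfrac12(\tilde mh+m\tilde h)-C(w+\tilde w),\label{Blow}\\
\tilde m|p|&\leq\ep\,\tilde mh+C_\ep(w+\tilde w).\label{mp}
\end{align}
\end{lem}

\begin{proof}
Since $0<b<1$, \eqref{basic} gives $|\tilde j||p|\leq C\max\{m,\tilde m\}\tilde h^{1/\gamma'}h^{1/\gamma}$. By Young's inequality, this is at most $\frac14m\tilde h+Cmh$ if $m\geq\tilde m$, and at most $\frac14\tilde mh+C\tilde m\tilde h$ otherwise. The term $|j||\tilde p|$ is symmetric, and $\tilde m|f|+m|\tilde f|\leq C(w+\tilde w)$. This proves \eqref{Blow}. For \eqref{mp}, use $|p|\leq\ep h+C_\ep m^a$ and $\tilde mm^a\leq m^{1+a}+\tilde m^{1+a}$.
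\end{proof}

For two states at the same point, we set $M=m+\tilde m$, $R=h+\tilde h$, and
\[
G=B+m\ell+\tilde m\tilde\ell.
\]
By \eqref{basic}, $G=G_H+G_F$, where
\[
G_H=(\tilde m-m)(h-\tilde h)+(j-\tilde j)\cdot(p-\tilde p),\qquad G_F=(m-\tilde m)(f-\tilde f)\geq0.
\]
From \eqref{Blow}, we get
\begin{equation}\label{MR}
MR\leq C(G+w+\tilde w).
\end{equation}
The next lemma is a quantitative form of Lions' monotonicity that remains valid at zero density.

\begin{lem}\label{LG}
We have $G_H\geq0$. With $\nu_0=\min\{b,1-b,(\gamma-1)/2\}$,
\begin{gather}
M|h-\tilde h|+|mh-\tilde m\tilde h|+|\tilde j||p-\tilde p|\leq C(MRG)^{1/2},\label{G1}\\
|p-\tilde p|+|j-\tilde j|+|mh-\tilde m\tilde h|\leq C\big((1+M)(1+R)\big)^{1-\nu_0}G^{\nu_0}.\label{G2}
\end{gather}
If $M>0$ and $0\leq\vartheta\leq\frac12$, then
\begin{equation}\label{G3}
|p-\tilde p|\leq CM^{b-\vartheta}R^{1/\gamma-\vartheta}G^\vartheta.
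\end{equation}
\end{lem}

\begin{proof}
If $MR=0$, then $G_H$ and all left-hand sides vanish. Otherwise, let
\[
\delta=\frac{|m-\tilde m|}{M}+\frac{|\xi-\tilde\xi|}{|\xi|+|\tilde\xi|}\in[0,2].
\]
We claim that
\begin{equation}\label{claim}
G_H\geq cMR\,\delta^2.
\end{equation}
The function $G_H$ is continuous, homogeneous of degree $1$ in $(m,\tilde m)$, and homogeneous of degree $\gamma$ in $(\xi,\tilde\xi)$. So we may restrict it to the compact set where $M=|\xi|+|\tilde\xi|=1$. If $\tilde m=0$, then $G_H=(\gamma-1)h+\tilde h>0$, and the case $m=0$ is symmetric.

If $m,\tilde m>0$, let $(\mu,\pi)=(m-\tilde m,p-\tilde p)$ and $(m_s,p_s)=(\tilde m,\tilde p)+s(\mu,\pi)$. The vector $p_s$ vanishes for at most one $s$, and
\[
G_H=\int_0^1\Big(\alpha m_s^{-1-\alpha}H\mu^2-\alpha m_s^{-\alpha}\mu\,D_pH\cdot\pi+m_s^{1-\alpha}\,\pi\cdot D^2_{pp}H\pi\Big)ds,
\]
with $H$ and its derivatives evaluated at $(x,p_s)$. Euler's identities and the Cauchy--Schwarz inequality give $(D_pH\cdot\pi)^2\leq\gamma'H\,\pi\cdot D^2_{pp}H\pi$. Since $\alpha\gamma'<4$, the integrand is at least
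\[
c\big(m_s^{-1-\alpha}|p_s|^\gamma\mu^2+m_s^{1-\alpha}|p_s|^{\gamma-2}|\pi|^2\big).
\]
Hence, $G_H>0$ whenever $\delta>0$. For small $\delta$, both $m_s$ and $|p_s|$ are comparable to $1$, so $G_H\geq c(\mu^2+|\pi|^2)\geq c\delta^2$. Compactness now yields \eqref{claim}.

For $0<s<1$, we have $|m^s-\tilde m^s|\leq2M^{s-1}|m-\tilde m|$. Also, $D_pH$ is H\"older continuous in $p$ with exponent $\gamma-1$. Therefore,
\[
|p-\tilde p|\leq CM^bR^{1/\gamma}\delta,\qquad |j-\tilde j|\leq CM^{1-b}R^{1/\gamma'}\delta^{\gamma-1},\qquad M|h-\tilde h|+|mh-\tilde m\tilde h|\leq CMR\,\delta.
\]
The three inequalities follow from these bounds, \eqref{claim}, and $\delta\leq2$.
\end{proof}

\subsection{Doubling of variables}

In this subsection, $(u,m)$ and $(\tilde u,\tilde m)$ are admissible on $J$; they may coincide. We write $\Ee^*=\Ee+\tilde\Ee$. For a non-negative trigonometric polynomial $K$ with $\int K=1$, let
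\[
\Psi_K(t,z)=\iint K(x-y-z)\big[u(x,t)\tilde m(y,t)+\tilde u(y,t)m(x,t)\big]\,dx\,dy.
\]
This is a finite sum of products of Fourier coefficients. Those of $u$ and $\tilde u$ have bounded variation in time, and those of $m$ and $\tilde m$ are absolutely continuous. So we can differentiate by the product rule, using $u_t=-\Delta u+\sigma-f$ and $m_t=\Delta m+\div j$. The Laplacians cancel. Since $\sigma\geq h$ and $\tilde\sigma\geq\tilde h$, an integration by parts gives
\begin{equation}\label{dPsi}
\partial_t\Psi_K\geq\iint K(x-y-z)B(x,y,t)\,dx\,dy
\end{equation}
in the sense of measures. Here, $B(x,y,t)$ is computed from the state of $(u,m)$ at $(x,t)$ and that of $(\tilde u,\tilde m)$ at $(y,t)$. In particular, $\Psi_K(t^-,z)\leq\Psi_K(t^+,z)$.

We denote by $K_n$ the Fej\'er kernels on $\Tt^d$, and we set
\[
\Psi_n(t)=\Psi_{K_n}(t,0)=\int\big[(K_n*u)\tilde m+(K_n*\tilde u)m\big]\,dx.
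\]

\begin{pro}\label{cross}
There is a constant $C$, depending only on $d$, $\alpha$, $H$, and $F$, with the following properties. If $(t-1,t+1)\subset J$, then, for all $K$ and $z$,
\begin{equation}\label{cross1}
\big|\Psi_K(t^\pm,z)-(U+\tilde U)(t^\pm)\big|\leq C\,\Ee^*\big((t-1,t+1)\big).
\end{equation}
If $(t-1,t+2)\subset J$, then
\begin{equation}\label{cross2}
\sup_{z\in\Tt^d}\int_t^{t+1}\int\tilde m(x-z,s)\,h(x,s)\,dx\,ds\leq C\,\Ee^*\big((t-1,t+2)\big).
\end{equation}
\end{pro}

\begin{proof}
Let
\[
X_K(t,z)=\iint K(x-y-z)\big[\tilde m(y)h(x)+m(x)\tilde h(y)\big]\,dx\,dy,\qquad e(t)=\int(w+\tilde w)\,dx.
\]
By \eqref{dPsi} and \eqref{Blow}, $\partial_t\Psi_K\geq\frac12X_K-Ce$. Integrating by parts and using \eqref{mp}, we also get
\[
|D_z\Psi_K|\leq\iint K(x-y-z)\big[\tilde m(y)|p(x)|+m(x)|\tilde p(y)|\big]\,dx\,dy\leq\ep X_K+C_\ep e.
\]
Therefore, along any affine path $z(t)$ with $|\dot z|\leq\sqrt d$,
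\begin{equation}\label{path}
\frac{d}{dt}\Psi_K(t,z(t))\geq\tfrac14X_K(t,z(t))-Ce(t).
\end{equation}
Such a path joins any two points of $\Tt^d$ in unit time. Hence, for all $z$ and $z'$,
\[
\Psi_K((t-1)^+,z')-C\int_{t-1}^te\leq\Psi_K(t^-,z)\leq\Psi_K(t^+,z)\leq\Psi_K((t+1)^-,z')+C\int_t^{t+1}e.
\]
The average of $\Psi_K(\cdot,z')$ over $z'$ is $U+\tilde U$, whose variation is controlled by $\Ee^*$. This proves \eqref{cross1}.

Next, integrate \eqref{path} over $(t,t+1)$ with $z$ constant, and apply \eqref{cross1} at both ends. We get $\int_t^{t+1}X_K(s,z)\,ds\leq C\Ee^*((t-1,t+2))$. Taking $K=K_n$ and using Fatou's lemma gives \eqref{cross2}.
\end{proof}

Let $N$ be the Green function of $-\Delta$ on $\Tt^d$, and let $\Gamma=|DN|$. This is an even, integrable function, and
\begin{equation}\label{green}
\Big|\phi-\int\phi\Big|\leq\Gamma*|D\phi|\qquad\text{for }\phi\in W^{1,1}(\Tt^d).
\end{equation}
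We write $J_1$ for the set of points of $J$ at distance greater than $1$ from its endpoints.

\begin{cor}\label{product}
If $|J|\geq3$, then $u\tilde m\in L^1(\Tt^d\times J_1)$, and $(K_n*u)\tilde m\to u\tilde m$ in this space.
\end{cor}

\begin{proof}
By \eqref{mp} and \eqref{cross2}, $\int_{J_1}\int\tilde m(x-z)|Du(x)|\,dx\,dt$ is bounded uniformly in $z$. The first claim now follows from \eqref{green}. For the second, note that $|K_n*u-u|\leq\Gamma_n*|Du|$, where $\Gamma_n=|K_n*DN-DN|\to0$ in $L^1$.
\end{proof}

\subsection{The monotonicity inequality}

For two admissible pairs, we define the dissipation
\[
\Dd(t)=\int G\,dx\in[0,\infty].
\]

\begin{lem}\label{Lmono}
For any interval $(s,t)\subset J$,
\[
\int_s^t\Dd\leq\liminf_{n\to\infty}\big[\Psi_n(t^-)-\Psi_n(s^+)\big]+\int_s^t\int(m\ell+\tilde m\tilde\ell).
\]
\end{lem}

\begin{proof}
Let $\Phi(z)=\int_s^t\int B(x,x-z,\cdot)\,dx$. By \eqref{dPsi}, $\Psi_n(t^-)-\Psi_n(s^+)\geq\int K_n\Phi\,dz$. As $z\to0$, the function $B(x,x-z,\cdot)$ converges in measure to $B(x,x,\cdot)$. By \eqref{Blow}, it is bounded below by $-C(w(x)+\tilde w(x-z))$, which converges in $L^1$. So $\Phi$ is bounded below and, by Fatou's lemma, lower semicontinuous at $0$. Hence, $\liminf\int K_n\Phi\geq\Phi(0)$. Finally, $B(x,x,\cdot)=G-m\ell-\tilde m\tilde\ell$.
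\end{proof}

\begin{pro}\label{energy}
Let $(u,m)$ and $(\tilde u,\tilde m)$ be weak solutions of Problem \ref{P1}, possibly for different data and horizons, with $I$ and $\tilde I$ given by \eqref{defI}. If they have the same initial density, then, for $t$ in their common interval,
\begin{equation}\label{end1}
\int_0^t\Dd\leq\liminf_n\Psi_n(t^-)-I(t)-\tilde I(t).
\end{equation}
If they have the same terminal cost and, after a translation in time, the same terminal time $T$, then
\begin{equation}\label{end2}
\int_t^T\Dd\leq I(t)+\tilde I(t)-\limsup_n\Psi_n(t^+).
\end{equation}
Consequently, $\int(K_n*u)m\,dx\to I(t)$ for a.e.\ $t\in(0,T)$, and the weak solution of Problem \ref{P1} is unique.
\end{pro}

\begin{proof}
In the first case, $K_n*m_0\to m_0$ uniformly, so $\Psi_n(0^+)\to I(0)+\tilde I(0)$. In the second, $u(T^-)\leq g$ and $\tilde u(T^-)\leq g$ give $\limsup\Psi_n(T^-)\leq I(T)+\tilde I(T)$. Thus, \eqref{end1} and \eqref{end2} follow from Lemma \ref{Lmono}. When the two solutions coincide, they show that $\Psi_n(t^\pm)\to2I(t)$.

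For two solutions with the same data, adding \eqref{end1} and \eqref{end2} gives $\Dd=0$. By \eqref{G2}, $p=\tilde p$ and $j=\tilde j$. The Fokker--Planck equation then gives $m=\tilde m$, so $I=\tilde I$. Hence, $u-\tilde u$ depends only on $t$ and equals $\lim\int(K_n*(u-\tilde u))m\,dx=0$.
\end{proof}

The following class contains the solutions of both problems.

\begin{df}
An admissible pair on an interval $J$ with $|J|\geq3$ is a \emph{$\Lambda$-solution} if:
\begin{enumerate}
\item[(i)] $\Ee(J')\leq\Lambda$ for every subinterval $J'$ of length at most $1$;
\item[(ii)] $\int um\,dx$ coincides a.e.\ in $J_1$ with a primitive of $-\int m\ell\,dx$.
\end{enumerate}
\end{df}

This class is stable under time translation and under restriction to intervals of length at least $3$. If $(\lambda,\bar u,\bar m)$ is a weak solution of Problem \ref{P2}, then $\bar u\bar m\in L^1$ by Corollary \ref{product}. So $(\bar u-\lambda t,\bar m)$ is a $\Lambda$-solution on all such intervals, with a fixed $\Lambda$. Weak solutions of Problem \ref{P1} satisfy (ii) by Corollary \ref{product} and Proposition \ref{energy}.

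\begin{cor}\label{mono}
For two $\Lambda$-solutions on $J$, let
\[
E(t)=\int(u-\tilde u)(m-\tilde m)\,dx.
\]
Then $\int_s^t\Dd\leq E(s)-E(t)$ for all $s<t$ in a subset of $J_1$ of full measure.
\end{cor}

\begin{proof}
By Corollary \ref{product}, a subsequence of $\Psi_n$ converges a.e.\ in $J_1$ to $\int(u\tilde m+\tilde um)\,dx$. Apply Lemma \ref{Lmono} and property (ii).
\end{proof}

\subsection{Integrability of the density}

The next estimate is similar to those in \cite{GV,EG,AP}. We need a version with damping in time.

\begin{lem}\label{FP}
Let $(u,m)$ be a weak solution of Problem \ref{P1}, and let $Y(t)=\int(1+m)^{1+a}dx$. There is a constant $C$ such that $Y\leq Z$, where $Z$ solves
\[
Z'+Z=C+C\int(1+m)h\,dx,\qquad Z(0)=Y(0).
\]
\end{lem}

\begin{proof}
Let $\psi=(1+m)h+(1+m)^{1+a}\in L^1$. By \eqref{basic}, $a=b\gamma'$, and $\gamma'\geq2$,
\[
(1+m)^{a-1}|j|^2\leq C\big((1+m)h\big)^{2/\gamma'}(1+m)^{(1+a)(1-2/\gamma')}\leq C\psi.
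\]
Testing the Fokker--Planck equation with $(1+m)^a$ therefore gives
\begin{equation}\label{FP1}
Y(t)-Y(s)+c\int_s^t\int\big|D(1+m)^{\frac{1+a}2}\big|^2\leq C\int_s^t\int\psi\qquad(0\leq s<t\leq T).
\end{equation}
To justify this when $a\leq1$, convolve the equation with $K_n$. The Cauchy--Schwarz and Jensen inequalities give $|K_n*j|^2\leq C(K_n*\psi)(1+K_n*m)^{1-a}$. So \eqref{FP1} holds for $K_n*m$, and we let $n\to\infty$. When $a>1$, we have $j\in L^2$, so $m\in L^2(0,T;H^1)$. We then test with $\min\{1+m,n\}^a$ and let $n\to\infty$.

Because $\int m=1$, the Sobolev and H\"older inequalities give
\[
Y\leq\ep\int\big|D(1+m)^{\frac{1+a}2}\big|^2+C_\ep\qquad\text{for every }\ep>0.
\]
Hence, \eqref{FP1} implies $Y'+Y\leq C+C\int(1+m)h$ in the sense of distributions, and $Y(0^+)\leq Y(0)$. The claim follows by comparison.
\end{proof}

\section{Bounds independent of the horizon}\label{unif}

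The usual energy estimate only gives $\Ee((0,T))\leq CT$. We now show that the energy cannot concentrate in time.

\begin{pro}\label{Punif}
There is $\Lambda$ such that, for every $T\geq3$, the weak solution of Problem \ref{P1} is a $\Lambda$-solution on $(0,T)$ and
\begin{equation}\label{uI}
\int_t^{t+1}\|u(\cdot,s)-I(s)\|_{L^1}\,ds\leq\Lambda\qquad(0\leq t\leq T-1).
\end{equation}
The constant $\Lambda$ depends on $g$ only through an upper bound for $\|g\|_{L^\infty}$.
\end{pro}

\begin{proof}
Let $\rho=e^{t\Delta}m_0$, so that $c\leq\rho\leq C$. With $Z$ as in Lemma \ref{FP} and $\eta>0$ small, define
\[
\Theta(t)=\int u\rho\,dx-I(t)-\eta Z(t).
\]
We work with the right-continuous representative of this bounded function. The boundary conditions give
\[
\Theta(0^+)=-\eta Y(0)\geq-C,\qquad\Theta(T^-)\leq\int g\,(\rho(T)-m(T))\,dx\leq C.
\]
As measures in time,
\[
\Theta'=\int\rho\,\sigma+\int\big[(\gamma-1)mh+(m-\rho)f\big]+\eta Z-\eta C-\eta C\int(1+m)h.
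\]
Assumption \ref{A3} gives $\int(m-\rho)f\geq c\int m^q-C$; for $q=1$, this is because $f$ is bounded. Moreover, $\sigma\geq h$ and $\int m^k\leq\int m^q+Z$. Let $\hat\Ee=\Ee+Z\,dt$. Fixing $\eta$ small, we obtain
\begin{equation}\label{dTheta}
d\Theta\geq c\,d\hat\Ee-C_1\,dt.
\end{equation}

Next, we apply \eqref{cross1} to two copies of $(u,m)$, with $K=K_n$ and $z=0$. By Proposition \ref{energy}, $|U(t)-I(t)|\leq C\Ee((t-1,t+1))$ for a.e.\ $t\in(1,T-1)$. Also,
\begin{equation}\label{poinc}
\Big\|u-\int u\rho\Big\|_{L^1}\leq C\|Du\|_{L^1}\leq C\int(h+m^a).
\end{equation}
It follows that
\begin{equation}\label{ThetaE}
\int_t^{t+1}|\Theta|\leq C\,\hat\Ee\big((t-1,t+2)\big)\qquad(1\leq t\leq T-2).
\end{equation}

Let $S=\sup\Theta$, and choose $t_0$ with $\Theta(t_0)>S-1$. By \eqref{dTheta}, $\Theta\geq S-1-3C_1$ on $[t_0,t_0+3]\cap(0,T)$. If $t_0+3\geq T$, the bound for $\Theta(T^-)$ gives $S\leq C$. Otherwise, $\Theta$ increases by at most $1$ between $t_0$ and $t_0+3$. Then \eqref{dTheta} gives $\hat\Ee((t_0,t_0+3))\leq C$, and \eqref{ThetaE} with $t=t_0+1$ again gives $S\leq C$. The same argument, run backward in time and using $\Theta(0^+)\geq-C$, shows that $\inf\Theta\geq-C$.

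Thus, $|\Theta|\leq C$. By \eqref{dTheta}, $\hat\Ee$ is bounded on intervals of unit length. Finally, \eqref{uI} follows from \eqref{poinc} and the definition of $\Theta$.
\end{proof}

\section{Decay estimates}\label{decay}

In this section, $(u,m)$ and $(\tilde u,\tilde m)$ are any two $\Lambda$-solutions on $(0,T)$ with $T\geq4$, and constants may depend on $\Lambda$. We set $\vartheta_0=\min\{b,\frac12\}$ and
\[
\Nn_0(t)=\int\big[(1+M)(1+R)+M^k\big]\,dx,\qquad\Nn(t)=\Nn_0(t)+\iint\Gamma(x-y)R(x)M(y)\,dx\,dy.
\]
Applying \eqref{cross2} to the four ordered pairs formed from the two solutions, we get
\begin{equation}\label{Nbound}
\int_t^{t+1}\Nn\leq C\qquad(1\leq t\leq T-2).
\end{equation}
We first bound $E$ by a power of its dissipation, as in a \L ojasiewicz inequality.

\begin{lem}\label{Loj}
Let $0\leq\vartheta\leq\vartheta_0$. For a.e.\ $t\in(0,T)$,
\begin{equation}\label{L1}
\|p-\tilde p\|_{L^r}\leq C\Nn_0^{1/r-\vartheta}\Dd^\vartheta,\qquad\|p\|_{L^r}+\|\tilde p\|_{L^r}\leq C\Nn_0^{1/r}.
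\end{equation}
For a.e.\ $t\in(1,T-1)$,
\begin{equation}\label{L2}
|E|\leq C\Nn^{1-\vartheta}\Dd^\vartheta
\end{equation}
and, if Assumptions \ref{A5} and \ref{A6} hold,
\begin{equation}\label{L3}
|E|\leq C\Nn_0^{1/r-\vartheta}\Dd^{\frac12+\vartheta}.
\end{equation}
If $\inf\tilde m>0$, then \eqref{L1} and \eqref{L3} also hold for $\vartheta=\frac12$, with $C$ depending on $\inf\tilde m$.
\end{lem}

\begin{proof}
If $\vartheta\leq b$, or if $M$ is bounded away from zero, then $M^{b-\vartheta}\leq C(1+M)^{b-\vartheta}$. So \eqref{G3} gives
\[
|p-\tilde p|\leq CG^\vartheta\big((1+M)R\big)^{1/\gamma-\vartheta}(1+M)^{(\alpha-1)_+/\gamma}.
\]
By \eqref{basic}, the same bound with $\vartheta=0$ holds for $|p|+|\tilde p|$. H\"older's inequality yields \eqref{L1}. Under Assumptions \ref{A5} and \ref{A6}, we have $|E|\leq C\|p-\tilde p\|_{L^r}\|m-\tilde m\|_{L^2}$ and $G\geq c(m-\tilde m)^2$. This gives \eqref{L3}.

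For \eqref{L2}, we use $\int(m-\tilde m)=0$, \eqref{green}, and \eqref{G3}:
\begin{align*}
|E|&\leq\iint\Gamma(x-y)\,|p-\tilde p|(x)\,M(y)\,dx\,dy\\
&\leq C\iint\Gamma(x-y)\,G(x)^\vartheta\big(R(x)M(y)\big)^{1/\gamma-\vartheta}\Big(M(x)^{a-\gamma'\vartheta}M(y)^{1+\gamma'\vartheta}\Big)^{1/\gamma'}dx\,dy.
\end{align*}
Since $\gamma'\vartheta\leq a$, the last parenthesis is at most $M(x)^{1+a}+M(y)^{1+a}$. We conclude by H\"older's inequality for the measure $\Gamma(x-y)\,dx\,dy$.
\end{proof}

Thus, at times when $\Nn\leq C$, we have $|E|\leq C\Dd^\theta$, where we may take
\begin{equation}\label{theta}
\theta=\begin{cases}
\vartheta_0&\text{always},\\
\frac12+\vartheta_0&\text{under Assumptions \ref{A5} and \ref{A6}},\\
1&\text{under Assumptions \ref{A5} and \ref{A6}, if }\inf\tilde m>0.
\end{cases}
\end{equation}
For any of these choices, we write $\omega(t)=t^{-\theta/(1-\theta)}$ if $\theta<1$. If $\theta=1$, we write $\omega(t)=e^{-ct}$ with a sufficiently small $c\in(0,1)$.

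\begin{pro}\label{Pdecay}
For $2\leq t\leq T/2$,
\[
\int_t^{T-t}\Dd+\|E\|_{L^\infty(t,T-t)}\leq C\omega(t).
\]
\end{pro}

\begin{proof}
By \eqref{Nbound} and Chebyshev's inequality, in every interval $J'\subset(1,T-1)$ with $|J'|\geq1$, at least half of the times satisfy
\[
\Nn\leq C\qquad\text{and}\qquad\Dd\leq\frac4{|J'|}\int_{J'}\Dd.
\]
We call these times good for $J'$. By \eqref{L2} with $\vartheta=0$, $|E|\leq C$ at good times for $(1,2)$ and for $(T-2,T-1)$. Corollary \ref{mono} then gives the claim for $t=2$, and hence for $t\leq6$.

Let $x_n=\int_n^{T-n}\Dd$ for integers $2\leq n\leq T/2$. If $n+1\leq T/2$, choose good times $s$ for $(n,n+1)$ and $s'$ for $(T-n-1,T-n)$. Then
\[
x_{n+1}\leq E(s)-E(s')\leq C(x_n-x_{n+1})^\theta.
\]
If $\theta=1$, the sequence decays geometrically. If $\theta<1$, put $\beta=(1-\theta)/\theta$ and suppose that $x_{n+1}>0$. When $x_n\leq2x_{n+1}$,
\[
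x_{n+1}^{-\beta}-x_n^{-\beta}\geq\beta x_n^{-1/\theta}(x_n-x_{n+1})\geq c.
\]
When $x_n>2x_{n+1}$, the same lower bound holds because $x_n\leq C$. Hence, $x_n\leq Cn^{-1/\beta}$. In both cases, $x_n\leq C\omega(n)$.

Finally, let $t\geq6$. At good times for $(t/2,t)$ and for $(T-t,T-t/2)$, we have $|E|\leq C(\omega(t/2)/t)^\theta$. This is at most $C\omega(t)$, after reducing $c$ if $\theta=1$. Since $E$ is non-increasing, the same bound holds in between.
\end{proof}

\begin{cor}\label{Cdecay}
Let $0\leq t\leq T-1$ and $\tau=\min\{t,T-1-t\}$. Then
\[
\int_t^{t+1}\int\big(|m-\tilde m|+|p-\tilde p|+|j-\tilde j|+|mh-\tilde m\tilde h|\big)\leq C\,\omega(1+\tau/2)^{\nu_0}.
\]
\end{cor}

\begin{proof}
For $\tau\leq4$, this follows from \eqref{basic} and the energy bound. Let $\tau>4$. By \eqref{G2}, \eqref{Nbound}, and Proposition \ref{Pdecay}, the last three terms obey the stated bound on every unit interval in $(\tau/2,T-\tau/2)$.

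For the first term, we use Duhamel's formula: for $s\in(t,t+1)$,
\[
(m-\tilde m)(s)=e^{\frac\tau2\Delta}(m-\tilde m)(s-\tfrac\tau2)+\int_0^{\tau/2}e^{s'\Delta}\div(j-\tilde j)(s-s')\,ds'.
\]
Since $m-\tilde m$ has zero mean, the first summand has $L^1$ norm at most $Ce^{-\tau/2}$. The operator $e^{s'\Delta}\div$ has norm at most $C(s')^{-1/2}e^{-s'}$ on $L^1$. Integrating in $s$ finishes the proof.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{proofs}

To pass to the limit in the coupling, we use the following observation.

\begin{lem}\label{vitali}
Let $J$ be a bounded interval and let $0\leq m_n,\bar m\in L^q(\Tt^d\times J)$. Write $f_n=F(x,m_n)$ and $\bar f=F(x,\bar m)$. If $m_n\to\bar m$ and $(m_n-\bar m)(f_n-\bar f)\to0$ in $L^1$, then $f_n\to\bar f$ and $m_nf_n\to\bar m\bar f$ in $L^1$.
\end{lem}

\begin{proof}
By Vitali's theorem, it is enough to show that $m_n^q$ is equi-integrable. This is clear for $q=1$. For $q>1$, Assumption \ref{A3} and Young's inequality give
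\[
m_n^q\leq C\big((m_n-\bar m)(f_n-\bar f)+1+\bar m^q\big).\qedhere
\]
\end{proof}

We obtain the stationary solution as the limit of long games.

\begin{pro}\label{erg}
Problem \ref{P2} has a unique weak solution.
\end{pro}

\begin{proof}
Two weak solutions give $\Lambda$-solutions on arbitrarily long intervals. By Corollary \ref{Cdecay}, they have the same $\bar m$ and $D\bar u$, and hence the same $\bar u$ and $\lambda$.

For existence, let $(u_n,m_n)$ be the weak solution of Problem \ref{P1} with $T=2n$, $m_0=1$, and $g=0$, translated to $(-n,n)$. By Proposition \ref{Punif} and Corollary \ref{Cdecay}, the sequences $m_n$, $Du_n$, $j_n$, and $m_nh_n$ are Cauchy in $L^1_{\rm loc}(\Tt^d\times\Rr)$. Applying the corollary to $(u_n,m_n)$ and to one of its time translates, we see that the limits do not depend on $t$. We denote the first two limits by $\bar m$ and $D\bar u$, where $\int\bar u=0$. We pass to a subsequence along which all four sequences converge a.e.

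By Fatou's lemma, $\bar m\in L^k$ and $\liminf(1+m_n)h_n$ is locally integrable. At a.e.\ point where $\bar m=0$, the sequence $h_n$ has a bounded subsequence. So, by \eqref{basic}, the limits of $Du_n$, $j_n$, and $m_nh_n$ vanish there. Where $\bar m>0$, we use continuity. Thus, $D\bar u=0$ a.e.\ in $\{\bar m=0\}$, and
\[
j_n\to\bar j,\qquad m_nh_n\to\bar m\bar h,\qquad\bar h\leq\liminf h_n.
\]
In particular, $(1+\bar m)\bar h\in L^1$ and $-\Delta\bar m-\div\bar j=0$.

Apply Proposition \ref{Pdecay} to the $n$th and $n'$th solutions, and let $n'\to\infty$. Fatou's lemma shows that $(m_n-\bar m)(f_n-\bar f)\to0$ in $L^1_{\rm loc}$. By Lemma \ref{vitali}, $f_n\to\bar f$ and $m_n\ell_n\to\bar m\bar\ell$ in $L^1_{\rm loc}$. We define $\lambda=\int\bar m\bar\ell\,dx$.

It remains to check the Hamilton--Jacobi inequality. Take $0\leq\phi\in C^\infty(\Tt^d)$ and $0\leq\chi\in C_c^\infty(\Rr)$ with $\int_\Rr\chi=1$. For $S\geq1$, let $\chi_S(t)=\chi(t/S)/S$. For large $n$,
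\[
\int_\Rr\int u_n\phi\,\chi_S'+\int_\Rr\int\big(Du_n\cdot D\phi+(h_n-f_n)\phi\big)\chi_S\leq0.
\]
By \eqref{uI}, replacing $u_n$ by $I_n$ in the first term produces an error of at most $C/S$. Moreover,
\[
\int_\Rr I_n\chi_S'\,dt=\int_\Rr\chi_S\int m_n\ell_n\,dx\,dt\to\lambda.
\]
Letting $n\to\infty$ and then $S\to\infty$ gives $\lambda-\Delta\bar u+\bar h\leq\bar f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first claim is Proposition \ref{erg}. The turnpike estimate is Corollary \ref{Cdecay} with $\theta=\vartheta_0$, applied to $(u^T,m^T)$ and $(\bar u-\lambda t,\bar m)$.

By \eqref{defI},
\begin{equation}\label{value}
I^T(t)-\lambda(T-t)=\int g\,m^T(T)\,dx+\int_t^T\Big(\int m^T\ell^T\,dx-\lambda\Big)ds.
\end{equation}
The quantity $\int_t^{t+1}|\int m^T\ell^T\,dx-\lambda|\,ds$ is bounded by Proposition \ref{Punif}. It tends to zero as $\min\{t,T-t\}\to\infty$, by Proposition \ref{Pdecay}, Corollary \ref{Cdecay}, and Lemma \ref{vitali}. So \eqref{value} is $o(T)$, uniformly in $t$. Together with \eqref{uI}, this proves the last claim.
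\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assumption \ref{A5} gives $G\geq c(m-\tilde m)^2$. In case (a), we may take $\theta=1$ in \eqref{theta}. In case (b), we take $\theta=\frac12+b$, for which $\theta/(1-\theta)=\kappa$. The two estimates then follow from Proposition \ref{Pdecay} and Corollary \ref{Cdecay}, and from the energy bound when $t\leq2$.

We turn to the convergence as $T\to\infty$. Since $\frac12+\vartheta_0>\frac12$, there is $\kappa_1>1$ such that Proposition \ref{Pdecay} holds with $\omega(t)=t^{-\kappa_1}$ for any two $\Lambda$-solutions. Assumption \ref{A5} also gives $|mf-\tilde m\tilde f|\leq C(1+M)^{q/2}G^{1/2}$. Combining this with \eqref{G1} and \eqref{MR}, we get
\begin{equation}\label{cost}
\int_{J'}\int|m\ell-\tilde m\tilde\ell|\leq C\Big((1+|J'|)\int_{J'}\Dd\Big)^{1/2}
\end{equation}
for every interval $J'$ on which $\int_{J'}\Dd$ is bounded.

Let $T'\geq T$ be large. We compare \eqref{value}, at $t=0$, for the two horizons.

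\emph{Initial part.} The two solutions have the same initial density. By \eqref{end1} and Corollary \ref{product}, $\int_0^t\Dd\leq-E(t)$ for a.e.\ $t\in(1,T-1)$. Choosing $t\in(T/3,T/2)$ and using Proposition \ref{Pdecay}, we get
\begin{equation}\label{initial}
\int_0^{T/3}\Dd\leq CT^{-\kappa_1}.
\end{equation}
By \eqref{cost}, the contributions of $(0,T/3)$ to \eqref{value} differ by at most $CT^{(1-\kappa_1)/2}$.

\emph{Terminal part.} Translate the second solution so that it ends at time $T$. In the same way, \eqref{end2} gives $\int_{2T/3}^T\Dd\leq CT^{-\kappa_1}$. So the contributions of the last $T/3$ units of time differ by at most $CT^{(1-\kappa_1)/2}$. Testing the Fokker--Planck equations with $g$ gives
\[
\Big|\int g\,\big(m(T)-\tilde m(T)\big)\Big|\leq C\int_{T-1}^T\int\big(|m-\tilde m|+|j-\tilde j|\big).
\]
This tends to zero by \eqref{MR}, \eqref{G2}, and Assumption \ref{A5}.

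\emph{Middle part.} On $(T/3,2T/3)$ and on $(T/3,T'-T/3)$, we compare the respective solution with the stationary one. We split these intervals dyadically according to the distance from the initial and terminal times. By Proposition \ref{Pdecay} and \eqref{cost}, each contributes at most
\[
C\sum_{i\geq0}(2^iT)^{(1-\kappa_1)/2}\leq CT^{(1-\kappa_1)/2}.
\]

Hence, $I^T(0)-\lambda T$ converges. Fix $S>0$. By \eqref{initial} and \eqref{cost}, $I^T-\lambda T$ converges uniformly on $[0,S]$. By \eqref{initial}, \eqref{MR}, and \eqref{G2}, $m^T$ and $Du^T$ converge in $L^1(\Tt^d\times(0,S))$.

It remains to show that $U^T-I^T$ converges in $L^1(0,S)$. For a.e.\ $t$, both $u^T(t)$ and $m^T(t)$ belong to $L^2$. So Proposition \ref{energy} gives $I^T-U^T=\int(u^T-U^T)m^T\,dx$. By \eqref{L1} and Assumption \ref{A6}, the values of this quantity for $T$ and $T'$ differ by at most $C\Nn_0^{2}(\Dd^{\vartheta_0}+\Dd^{1/2})$. This tends to zero in measure on $(0,S)$, because $\Nn_0$ is bounded in $L^1(0,S)$ by \eqref{MR}. Finally, $U^T-I^T$ is uniformly bounded, by \eqref{uI} and the bound on its variation over unit intervals. Thus, it converges in $L^1(0,S)$.
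\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sharp}

A one-dimensional solution, regarded as a function of $x_1$, is a solution in every dimension. By uniqueness, we may therefore assume that $d=1$. In this section,
\[
b<\tfrac12,\qquad\theta=\tfrac12+b,\qquad\kappa=\frac{\theta}{1-\theta}.
\]

\subsection{A stationary state with two groups}

Let $\Omega_+=(0,\frac14)$ and $\Omega_-=(\frac12,\frac34)$. On $\Omega_+$, define $\psi$ by
\[
\psi'(x)=\operatorname{sgn}(x-\tfrac18)\,\frac{e^{-1/(x-1/8)^2}}{x^2(\frac14-x)^2},\qquad\int_{\Omega_+}e^{-\psi}\,dx=\frac12,
\]
and set
\[
\bar m=e^{-\psi},\qquad\bar u'=\bar m^a|\psi'|^{\gamma'-1}\operatorname{sgn}\psi'.
\]
Extend $\bar m$ and $\bar u'$ by zero to $[0,\frac12]$, and then with period $\frac12$. Since $\bar u'$ is odd about $\frac18$, it has a periodic primitive $\bar u$ with zero mean. We have
\[
\bar j=-\bar m',\qquad\bar h=\bar m^a|\psi'|^{\gamma'}/\gamma\quad\text{in }\Omega_+.
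\]
The functions $\bar m$, $\bar u$, and $\bar h$ are smooth. Indeed, $\psi'$ vanishes to infinite order at $\frac18$, and $\bar m$ decays faster than any power at the endpoints of $\Omega_\pm$.

Choose a smooth $\zeta\geq0$ that vanishes exactly on $\overline{\Omega_+}\cup\overline{\Omega_-}$, and let
\[
V=-\bar u''+\bar h+\zeta-\bar m,\qquad F(x,m)=m+V(x).
\]
Then $-\bar u''+\bar h+\zeta=\bar f$, and $\int\bar m\bar\ell=\int(\bar j+\bar m')\bar u'=0$. So $(0,\bar u,\bar m)$ is the weak solution of Problem \ref{P2}. Assumptions \ref{A5} and \ref{A6} hold with $q=2$.

Fix a smooth $\varphi$ with $|\varphi|\leq1$ and $\varphi=\pm1$ near $\overline{\Omega_\pm}$. Let $(u,m)$ be the weak solution of Problem \ref{P1} with
\[
m_0=1,\qquad g=\bar u+\ep\varphi,\qquad0<\ep\leq\tfrac12.
\]
Until we fix $\ep$, constants do not depend on it. We set $u(t)=u(t^+)$ for $t<T$ and $u(T)=g$, and we add the jump $g-u(T^-)\geq0$ to $\sigma$ at time $T$.

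We compare $(u,m)$ with $(\bar u,\bar m)$ through
\[
E=I-\int u\bar m-\int\bar u(m-\bar m),\qquad Q=\int\varphi m,\qquad W=\int\varphi\bar m(u-\bar u).
\]
For a.e.\ $t$, the function $u(t)$ is continuous, so Proposition \ref{energy} gives $E=\int(u-\bar u)(m-\bar m)$. Since $\int\varphi\bar m=0$,
\begin{equation}\label{terminal}
W(T)=\ep,\qquad E(T)=Q(T)W(T).
\end{equation}
Because $\bar u$ and $\bar m$ are smooth, we can use them as test functions. With $(\varphi\bar m)'=-\varphi\bar j$, we obtain the following identities of measures in time:
\begin{align}
-E'&=\int(G+\zeta m)+\int\bar m(\sigma-h),\label{dE}\\
Q'&=\int(\varphi''m-\varphi'j),\label{dQ}\\
W'&=\int\varphi\big[\bar m(h-\bar h)-\bar j(p-\bar p)-\bar m(m-\bar m)\big]+\int\varphi\bar m(\sigma-h).\label{dW}
\end{align}

\subsection{The slow variables}

The next lemma shows that $Q$ and $W$ move slowly and that their product approximates $E$.

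\begin{lem}\label{slow}
Let $[t,t']\subset[0,T]$ have length $\tau\geq1$, and suppose that $E(t)-E(t')\leq\tau D$ with $0\leq D\leq1$. Then
\begin{equation}\label{oscQW}
\osc_{[t,t']}Q\leq C\tau D^{1-b},\qquad\osc_{[t,t']}W\leq C\tau D^{1/2}.
\end{equation}
Moreover, on a subset of $(t,t')$ of measure at least $\tau/2$, we have $|E|\leq\|p-\bar p\|_{L^1}\|m-\bar m\|_{L^1}$,
\begin{equation}\label{sizeQW}
|Q|\leq CD^{1/2},\qquad|W|\leq\|p-\bar p\|_{L^1}\leq CD^b,
\end{equation}
and, for every $0<\delta<\frac18$,
\begin{equation}\label{EQW}
|E-QW|\leq C\delta^{1/2}D^\theta+C_\delta D.
\end{equation}
\end{lem}

\begin{proof}
Each term on the right of \eqref{dE} is non-negative, so it has mass at most $\tau D$ on $(t,t']$. On the support of $\varphi'$, we have $\zeta\geq c$ and $G\geq(\gamma-1)mh$. Thus, $m(1+h)\leq C(G+\zeta m)$ there. By \eqref{basic} and $1/\gamma'\leq1-b$, we have $|j|\leq C(m(1+h))^{1-b}$. The bound for $Q$ in \eqref{oscQW} follows from \eqref{dQ} and H\"older's inequality.

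By \eqref{G1}, the first integrand in \eqref{dW} is at most $C(1+MR)^{1/2}G^{1/2}$ in absolute value. By \eqref{MR} and Proposition \ref{Punif}, $\int_t^{t'}\int MR\leq C\tau$. This gives the bound for $W$.

By Chebyshev's inequality, at least half of the times in $(t,t')$ satisfy $\int R\leq C$ and $\int(G+\zeta m)\leq4D$. Fix such a time, outside a null set. Then $\|m-\bar m\|_{L^2}\leq2D^{1/2}$, and \eqref{G3} with $\vartheta=b$ gives $\|p-\bar p\|_{L^1}\leq CD^b$. Since $\osc(u-\bar u)\leq\|p-\bar p\|_{L^1}$, we obtain the bound for $|E|$ and \eqref{sizeQW}.

For \eqref{EQW}, let
\[
v=u-\bar u-\int\bar m(u-\bar u)-W\varphi.
\]
Then
\[
E-QW=\int v(m-\bar m),\qquad\|v\|_{L^\infty}\leq CD^b,\qquad\int_{\Omega_\pm}\bar mv=0.
\]
Let $O$ be the $\delta$-neighborhood of the four endpoints of $\Omega_\pm$. We split $\int v(m-\bar m)$ into three parts.

The integral over $O$ is at most $\|v\|_{L^\infty}|O|^{1/2}\|m-\bar m\|_{L^2}\leq C\delta^{1/2}D^\theta$ in absolute value.

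Outside $O\cup\Omega_+\cup\Omega_-$, we have $\bar m=0$ and $\zeta\geq c_\delta$. So this part is at most $C_\delta D$.

On the interval $\Omega_\pm\setminus O$, we have $\bar m\geq c_\delta$ and $v'=p-\bar p$. By \eqref{G3} with $\vartheta=\frac12$, the oscillation of $v$ there is at most $C_\delta D^{1/2}$. Since $\int_{\Omega_\pm}\bar mv=0$ and $\int_O\bar m\leq C\delta$, it follows that $|v|\leq C_\delta D^{1/2}+C\delta D^b$ on this interval. So this part is at most $C_\delta D+C\delta D^\theta$.
\end{proof}

We now measure time backward from $T$. Let
\[
A(s)=-E(T-s),\qquad P(s)=-Q(T-s)W(T-s).
\]
By \eqref{dE} and \eqref{terminal}, $A$ is non-increasing and $A(0)=P(0)\leq\ep$. By Proposition \ref{Pdecay} and monotonicity, for large $T$,
\begin{equation}\label{Abounds}
-C_0T^{-\kappa}\leq A(s)\leq C(1+s)^{-\kappa}\qquad(0\leq s\leq T/2).
\end{equation}
Put $\eta=\min\{\frac12,C_0^{-1/\kappa}\}$.

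\begin{lem}\label{step}
There are $\beta,\ep\in(0,\frac12]$, independent of $T$, with the following property. Suppose that
\[
A(s)>0,\qquad P(s)\geq\tfrac12A(s),\qquad s+L\leq\eta T,\qquad\text{where }L=A(s)^{-1/\kappa}.
\]
Then $\beta L\geq2$, and there is $s'\in(s+\beta L/2,s+\beta L)$ such that
\[
A(s')\geq\tfrac15A(s),\qquad P(s')\geq\tfrac12A(s').
\]
\end{lem}

\begin{proof}
Let $A_0=A(s)\leq\ep$ and $D_0=A_0/L$. Then $A_0=D_0^\theta$ and $L=D_0^{b-1/2}$, so
\[
LD_0^{1-b}=D_0^{1/2},\qquad LD_0^{1/2}=D_0^b.
\]
We choose $\ep$ last, and small enough that $\beta L\geq2$ and $4D_0\leq\beta$. Since $L\leq\eta T$, \eqref{Abounds} gives $A\geq-A_0$ on $[s,s+L]$. Thus, $A$ decreases by at most $2A_0$ there. We apply Lemma \ref{slow} on three intervals of backward time.

On $[s,s+L]$, we take $D=2D_0$. Combining \eqref{oscQW} and \eqref{sizeQW}, we get $|Q|\leq CD_0^{1/2}$ and $|W|\leq CD_0^b$ on the whole interval.

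On $[s,s+\beta L]$, we take $D=2D_0/\beta$. Then $\osc Q\leq C\beta^bD_0^{1/2}$ and $\osc W\leq C\beta^{1/2}D_0^b$. So $\osc P\leq C\beta^bA_0$. We fix $\beta$ with $C\beta^b\leq\frac14$, which gives $P\geq A_0/4$ on this interval.

On $[s+\beta L/2,s+\beta L]$, we take $D=4D_0/\beta$. By \eqref{EQW}, there is an interior point $s'$ with
\[
|A(s')-P(s')|\leq\big(C\delta^{1/2}\beta^{-\theta}+C_\delta\beta^{-1}\ep^{1/\theta-1}\big)A_0.
\]
We choose $\delta$ and then $\ep$ so that this is at most $A_0/20$. Then $A(s')\geq A_0/5$, and $P(s')\geq A(s')-A_0/20\geq\frac34A(s')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\beta$ and $\ep$ as in Lemma \ref{step}, and let $T$ be large. By \eqref{Abounds}, Lemma \ref{slow} applies on $[T-1,T]$ with $D=A(0)+C_0T^{-\kappa}\in[0,1]$. It gives $\ep=W(T)\leq CD^b$. Hence, $A(0)\geq c>0$ for all large $T$.

Since $P(0)=A(0)$, we can iterate Lemma \ref{step} from $s_0=0$. We obtain times $s_n$ with $s_{n+1}-s_n\geq1$. The numbers $L_n=A(s_n)^{-1/\kappa}$ satisfy
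\[
L_0\leq C,\qquad L_{n+1}\leq5^{1/\kappa}L_n\leq C(s_{n+1}-s_n).
\]
Thus, $L_n\leq C(1+s_n)$. In particular, there is $c_1\in(0,\frac12)$ such that the iteration continues as long as $s_n\leq c_1T$. If $s\leq c_1T$ and $s_n\leq s<s_{n+1}$, then
\[
A(s)\geq A(s_{n+1})\geq\tfrac15L_n^{-\kappa}\geq c(1+s)^{-\kappa}.
\]

Let $1\leq t\leq c_1T/2$. On $[T-2t,T-t]$, we now have $|E|\geq ct^{-\kappa}$. By \eqref{Abounds}, Lemma \ref{slow} applies on this interval with $D=\min\{1,Ct^{-\kappa-1}\}$. So, for at least half of its times,
\[
ct^{-\kappa}\leq|E|\leq Ct^{-b(\kappa+1)}\|m-\bar m\|_{L^1}.
\]
Since $2b(\kappa+1)=\kappa-1$, this reads $\|m-\bar m\|_{L^1}^2\geq ct^{-\kappa-1}$. Integrating over those times, which lie in $(t,T-t)$, proves the theorem.
\end{proof}

\end{document}
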